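\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ccC}{\mathcal{C}}
\newcommand{\ccK}{\mathcal{K}}
\newcommand{\ccM}{\mathcal{M}}
\newcommand{\ccY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Qgn}{\mathcal{Q}_{g,n}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
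\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title[Connected components of spaces of maps to toric varieties]{Connected components of moduli spaces of maps and quasimaps to toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Pandharipande proved that moduli spaces of stable maps to a rational homogeneous variety are connected. We show that this fails for toric varieties, even for Fano ones and for arbitrarily positive curve classes. We construct a smooth toric Fano variety for which, in every genus, the number of connected components grows exponentially with the degree in the interior of the Mori cone. We obtain the same growth for stable quasimaps, and for stable maps to a suitable modification of any smooth projective toric variety of dimension at least two. Exponential growth is the fastest possible. Connectedness does hold in Picard number at most two.
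\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Results}

We work over $\bbC$. If $X=G/P$ is a rational homogeneous variety, then the moduli space of stable maps $\Mgn(X,\beta)$ is connected for all $g$, $n$ and $\beta$ \cite{KP}. We study whether this remains true for smooth projective toric varieties, or for toric Fano varieties, at least when $\beta$ is sufficiently positive. The answer to each of these questions is negative.

Fix an ample class on $X$ and write $\deg\beta$ for its degree on a curve class $\beta\in A_1(X)$. By an \textit{interior cone} we mean a closed cone $\ccK\subset A_1(X)_\bbR$ such that $\ccK\setminus\{0\}$ lies in the interior of the Mori cone $\NE(X)$. For example, $\ccK$ may be any ray in the interior of the cone of movable curves. We say that $X$ is \textit{exponentially disconnected} if for every interior cone $\ccK$ there are constants $c>1$ and $d_0$ such that
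\begin{equation}\label{eq: growth}
    \#\pi_0\bigl(\Mgn(X,\beta)\bigr)\geq c^{\deg\beta}
\end{equation}
for all $g,n\geq 0$ and all integral classes $\beta\in\ccK$ with $\deg\beta\geq d_0$.

\begin{maintheorem}[Theorem~\ref{thm: Fano}]\label{main: Fano}
There is a smooth toric Fano variety $X$ which is exponentially disconnected. For $g+n\geq 2$, the bound \eqref{eq: growth} also holds for the spaces $\Qgn(X,\beta)$ of stable quasimaps.
\end{maintheorem}

The variety is explicit. It has Picard number $30$ and dimension $1070$, and we have not tried to minimise either. Without the Fano condition, the phenomenon appears in every dimension greater than one, on all sufficiently high models.

\begin{maintheorem}[Theorem~\ref{thm: models}]\label{main: models}
Let $X$ be a smooth projective toric variety of dimension at least two. There is a birational toric morphism $Y\to X$, with $Y$ smooth and projective, such that every smooth projective toric variety with a birational toric morphism to $Y$ is exponentially disconnected.
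\end{maintheorem}

The next result shows that the growth rate cannot be improved, and that some lower bound on the Picard number is necessary.

\begin{maintheorem}[Proposition~\ref{prop: upper bound} and Theorem~\ref{thm: rank two}]\label{main: positive}
Let $X$ be a smooth projective toric variety and fix $g,n\geq 0$.
\begin{enumerate}
    \item There is a constant $c'$ such that $\Mgn(X,\beta)$ has at most $(c')^{\deg\beta}$ connected components for every $\beta\neq 0$.
    \item If $X$ has Picard number at most two, then $\Mgn(X,\beta)$ is connected or empty for every $\beta$.
\end{enumerate}
\end{maintheorem}

Part (2) fails for a toric Fano variety of Picard number five, see Example~\ref{ex: rank five}. We do not decide the cases of Picard number three and four.

Theorems~\ref{main: Fano} and~\ref{main: models} come from one deformation invariant. The boundary of a toric surface $S$ is a cycle of rational curves, and a tree of rational curves can wind around it many times. Such a map lifts to the infinite chain covering the cycle. The degrees of the lift over the links of the chain form a sequence $a\colon\bbZ\to\bbZ_{\geq 0}$, which we call its \textit{profile}. The curve class only depends on the sums of $a$ over residue classes. If a subcurve deforms out of the boundary, then its profile must satisfy one inequality for every link of the infinite chain (Lemma~\ref{lem: key inequality}). For suitable $S$, we can arrange that no subcurve satisfies all of these inequalities, however positive the total class is.

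The surface $S$ is not Fano. To obtain a Fano variety, we repeat each Cox coordinate of $S$ several times. This preserves the Mori cone and changes the anticanonical class. It also gives curves more freedom: components lying over different links can now merge. The definition of the profile (Definition~\ref{def: unrolling}) allows for this by letting a component carry degree from nearby links. The main point of Theorem~\ref{thm: invariance} is that this degree can never be carried far. The argument applies to maps and quasimaps at once.

\subsection{Context}

The connectedness of $\Mgn(G/P,\beta)$ is due to Kim and Pandharipande \cite{KP}, and in genus zero also to Thomsen \cite{Thomsen}. It is an analogue of Hartshorne's theorem on the Hilbert scheme of projective space \cite{Hartshorne}. For a general target, connectedness fails in low degree for elementary reasons. For instance, the anticanonical pencil of a general del Pezzo surface of degree one has twelve rational members. Examples of this kind say nothing about classes of large degree.

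In large degree, the locus of maps with smooth source behaves well. On a toric variety, the maps of a sufficiently positive class from a fixed smooth curve that meet the dense torus form an irreducible family, see \cite{Bourqui}, and in genus zero the spaces of based maps approximate the double loop space \cite{Guest}. For Fano varieties, Geometric Manin's Conjecture \cite{LT} predicts a similar regularity, after discarding certain accumulating families. The compactification by stable maps has further irreducible components, which Cobos Rabano and Mann study for toric targets in genus zero \cite{CRM}. Koll\'ar and Tian \cite{KT} show that algebraically equivalent curves become deformation equivalent after suitable auxiliary curves are attached. Theorem~\ref{main: Fano} shows that positivity of the class cannot replace the auxiliary curves. We know of no earlier example of a toric Fano variety with a disconnected space of stable maps.

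Several ingredients are taken from earlier work. Bryan and Leung \cite{BL} used the universal cover of a nodal fibre of an elliptic surface to index components of spaces of stable maps by sequences of integers. There, the curve class already confines the maps to the fibres. In our situation it imposes no such constraint. The operation of repeating Cox coordinates is the multiple wedge construction of \cite{BBCG}, and it also produces Givental's toric map spaces \cite{Givental}. Part (1) of Theorem~\ref{main: positive} is a count of the graphs used in torus localisation \cite{GP,Liu}. Part (2) follows the strategy of \cite{KP}, with a unipotent group in place of a torus, as in \cite{Fogarty}.

\subsection{Outline of the paper}

Section~\ref{sec: background} fixes notation for curve classes, quasimaps and their one-parameter families.

In Section~\ref{sec: targets} we construct the surface $S$ and the Fano variety of Theorem~\ref{main: Fano}. We also prove a maximum principle for sequences (Lemma~\ref{lem: maximum principle}).

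In Section~\ref{sec: profile} we define the profile of a quasimap, and we show that sparse profiles are preserved by deformation and by degeneration (Theorem~\ref{thm: invariance}).

In Section~\ref{sec: counting} we count profiles to prove Theorems~\ref{main: Fano} and~\ref{main: models}, and we prove the upper bound in Theorem~\ref{main: positive}.

Section~\ref{sec: small rank} deals with targets of small Picard number.

\section{Background}\label{sec: background}

\subsection{Curve classes on toric varieties}

Our reference for toric geometry is \cite{CLS}. Let $X$ be a smooth projective toric variety with fan $\Sigma$ and invariant prime divisors $D_\rho$, for $\rho\in\Sigma(1)$. The lattices $A_1(X)$ and $\Pic(X)$ are dual. The invariant curves generate $A_1(X)$ as a group and $\NE(X)$ as a cone. A divisor is ample if and only if it has positive degree on all of them. For a maximal cone $\sigma$, the classes $[D_\rho]$ with $\rho\notin\sigma(1)$ are a basis of $\Pic(X)$, and every ample class has non-negative coordinates in this basis.

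\begin{lemma}\label{lem: deep classes}
Let $\ccK$ be an interior cone and let $\delta,\gamma\in A_1(X)$. There is $\epsilon>0$ such that, for every integral $\beta\in\ccK$ of large enough degree, the class
\[
    \beta-\lfloor\epsilon\deg\beta\rfloor\,\delta-\gamma
\]
is represented by an effective cycle supported on invariant curves.
\end{lemma}

\begin{proof}
Let $\theta_1,\ldots,\theta_k$ be the classes of the invariant curves and let $\theta$ be their sum. There are finitely many integral classes of the form $\sum t_i\theta_i$ with $0\leq t_i<1$. Choose $M$ so that each of them is an integral combination of the $\theta_i$ with coefficients at least $-M$. Taking integer and fractional parts of coefficients, we see that every integral class in $M\theta+\NE(X)$ is a non-negative integral combination of the $\theta_i$.

The set of degree one classes in $\ccK$ is compact and lies in the interior of $\NE(X)$. Hence $\beta-\lfloor\epsilon\deg\beta\rfloor\delta-\gamma-M\theta$ lies in $\NE(X)$ when $\epsilon$ is small and $\deg\beta$ is large.
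\end{proof}

\subsection{Maps and quasimaps}

Let $G=\Hom(\Pic(X),\bbC^*)$ and let $C$ be a connected projective nodal curve with distinct smooth marked points. A principal $G$-bundle on $C$ associates a line bundle on $C$ to each class in $\Pic(X)$. We write $L_\rho$ for the one associated to $[D_\rho]$. Given sections $x_\rho\in H^0(C,L_\rho)$, a point of $C$ is \textit{non-degenerate} if the rays $\rho$ for which $x_\rho$ vanishes at that point span a cone of $\Sigma$.

Such data define a \textit{prestable quasimap} $q$ to $X$ if the degenerate points are finite in number and include no node or marking \cite{CFK}. Prestable quasimaps without degenerate points are the same as morphisms $C\to X$ \cite{Cox}. We index the irreducible components $C_v$ of $C$ by the vertices $v$ of its dual graph. Each has a class $\beta_v\in A_1(X)$, given by $\beta_v\cdot D_\rho=\deg(L_\rho|_{C_v})$. The class of $q$ is $\sum_v\beta_v$.

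A quasimap is \textit{stable} if $\omega_C(p_1+\ldots+p_n)$ has non-negative degree on every component, and positive degree on the components with $\beta_v=0$. Stable quasimaps are parametrised by a proper Deligne--Mumford stack $\Qgn(X,\beta)$ \cite{CFK}. Stable maps are parametrised by a proper Deligne--Mumford stack $\Mgn(X,\beta)$, whose coarse space is projective \cite{FP}.

\subsection{One-parameter families}\label{subsec: families}

The \textit{type} of a prestable quasimap consists of its dual graph, the classes $\beta_v$, and the list of sections that vanish identically on each $C_v$. Suppose that a stack $\ccM$ of finite type carries a family of prestable quasimaps. The type is constant on the strata of a finite stratification of $\ccM$, so any condition on the type defines a constructible subset $W$. To prove that $W$ is open and closed, it suffices to check that for every morphism from a smooth connected pointed curve $(B,0)$ to $\ccM$, the point $0$ maps to $W$ if and only if the general point does.

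\begin{notation}\label{not: family}
Let $\ccC\to B$ be the family of curves underlying a family of prestable quasimaps $q_t$. After a finite base change and after shrinking $B$ around $0$, we may assume that the type of $q_t$ is constant for $t\neq 0$, and that the components of the general fibre correspond to the irreducible components $\ccC_v$ of $\ccC$. We use the letter $v$ for vertices of the general dual graph and $w$ for vertices of the special one. Each $C_w$ lies in exactly one $\ccC_v$, and we write $v=p(w)$.
\end{notation}

We will use the following standard facts. The general dual graph is obtained from the special one by contracting edges. Thus $p^{-1}(v)$ spans a connected subgraph, and two distinct vertices $v,v'$ are adjacent if and only if some $w\in p^{-1}(v)$ is adjacent to some $w'\in p^{-1}(v')$. We have $\beta_v=\sum_{p(w)=v}\beta_w$. Finally, the normalisation of $\ccC_v$ is a family of nodal curves over $B$ with smooth general fibre. Its singularities are of type $A$, so it is a $\bbQ$-factorial surface.

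\section{The targets}\label{sec: targets}

\subsection{A toric surface}

Start with $\bbP^1\times\bbP^1$ and blow up all the torus-fixed points. Do this three times in total, and call the result $S$. The boundary of $S$ is a cycle of $32$ rational curves $D_j$. We index them by $j\in\bbZ$, with the convention that $D_{j+32}=D_j$. The ray generators $u_0,\ldots,u_7$ are
\[
    (1,0),\ (3,1),\ (2,1),\ (3,2),\ (1,1),\ (2,3),\ (1,2),\ (1,3),
\]
and $u_{j+8}$ is obtained from $u_j$ by an anticlockwise rotation through a right angle. In particular $u_{j+16}=-u_j$. The numbers $e_j=-D_j^2$ have period $8$, with
\[
    (e_0,\ldots,e_7)=(6,1,3,1,5,1,3,1).
\]
Note that $e_j\geq 3$ for even $j$.

\begin{notation}
A \textit{sequence} is a function $b\colon\bbZ\to\bbZ$ with finite support. We compare sequences pointwise, and we set
\[
    [b]=\sum_{j\in\bbZ}b(j)[D_j]\in A_1(S),\qquad
    \nabla b(k)=b(k-1)+b(k+1)-e_k\,b(k).
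\]
\end{notation}

The operator $\nabla$ computes intersection numbers on the infinite chain that covers the boundary. Intersection numbers on $S$ are recovered by summing:
\begin{equation}\label{eq: folding}
    [b]\cdot D_k=\sum_{k'\equiv k \bmod 32}\nabla b(k').
\end{equation}

\begin{lemma}\label{lem: faces}
Let $J\subset\bbZ$ be a set of at most $14$ consecutive integers.
\begin{enumerate}
    \item The intersection matrix of the curves $D_j$ with $j\in J$ is negative definite. In particular, a sequence $b$ supported in $J$ is determined by $[b]$.
    \item Let $b$ be supported in $J$ and suppose that $[b]=\beta_1+\ldots+\beta_k$, where the $\beta_\ell$ are integral classes in $\NE(S)$. Then $\beta_\ell=[b_\ell]$ for sequences $b_\ell\geq 0$ supported in $J$, and $b=b_1+\ldots+b_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=\{j+1,\ldots,j+s\}$. Since $s+1<16$, the vectors $u_j$ and $u_{j+s+1}$ span a strictly convex cone which contains the rays indexed by $J$. Deleting those rays gives a birational morphism from $S$ to a projective toric surface, which contracts exactly the curves indexed by $J$. This proves (1).

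Let $A$ be the pullback of an ample divisor under this morphism. Then $A$ is nef and $A\cdot[b]=0$, so $A\cdot\beta_\ell=0$ for every $\ell$. Each $\beta_\ell$ is a non-negative real combination of boundary curves, and only the curves indexed by $J$ can occur in it. Their classes are part of a basis of $A_1(S)=\Pic(S)$, so the coefficients are integers. This gives $b_\ell$, and $b=\sum b_\ell$ follows from (1).
\end{proof}

\subsection{Repeating the coordinates}

\begin{construction}\label{constr: S(m)}
Let $m=(m_i)_{i\in\bbZ/32}$ be positive integers. Let $G=\Hom(\Pic(S),\bbC^*)$ act on $\prod_i\bbC^{m_i}$, scaling the $i$-th factor by the character $[D_i]$. We write a point as $x=(x_i)$, with $x_i=(x_{i,1},\ldots,x_{i,m_i})$. Let $U$ be the open set of points $x$ such that
\begin{equation}\label{eq: nondegeneracy}
    \{i\in\bbZ/32\colon x_i=0\}\subseteq\{j,j+1\}\quad\text{for some }j.
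\end{equation}
We define $S(m)=U/G$. If all the $m_i$ are equal to $1$, this is the Cox presentation of $S$. In general, the equations $x_{i,\mu}=0$ for $\mu\geq 2$ cut out a copy of $S$ in $S(m)$.
\end{construction}

\begin{lemma}\label{lem: S(m)}
The variety $S(m)$ is a smooth projective toric variety of dimension $\sum m_i-30$, with Cox coordinates $x_{i,\mu}$. The inclusion $S\subset S(m)$ identifies the Picard groups and the groups of curve classes. Moreover:
\begin{enumerate}
    \item the class $\beta_v$ of a component of a prestable quasimap to $S(m)$ lies in $\NE(S)$, and $\NE(S(m))=\NE(S)$;
    \item if $\sum m_iD_i$ is ample on $S$, then $S(m)$ is Fano.
\end{enumerate}
\end{lemma}

\begin{proof}
For a linear action of a torus, a point is semistable with respect to a character $A$ if and only if $A$ lies in the cone spanned by the weights of its non-zero coordinates, see \cite[Chapter 14]{CLS}. This condition depends only on the set $\{i\colon x_i=0\}$. If $A$ is ample on $S$, it is equivalent to \eqref{eq: nondegeneracy}, because this is so when all the $m_i$ are $1$. The action on $U$ is free, since the $[D_i]$ with $i\neq j,j+1$ are a basis of $\Pic(S)$. The only invariant polynomials are the constants. Hence $S(m)$ is a smooth projective toric variety, on which every such $A$ is ample. The complement of $U$ has codimension at least two, so the Picard group is the character group of $G$ and the $x_{i,\mu}$ are the Cox coordinates. In particular $-K_{S(m)}=\sum m_i[D_i]$, which proves (2).

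For (1), apply \eqref{eq: nondegeneracy} at a general point of $C_v$. We get $j$ such that $\beta_v\cdot D_i\geq 0$ for all $i\neq j,j+1$. Hence $\beta_v$ is non-negative on every ample class of $S$, so it lies in $\NE(S)$. This shows that $\NE(S(m))\subseteq\NE(S)$, and the other inclusion comes from $S\subset S(m)$.
\end{proof}

\begin{example}\label{ex: Fano}
Let $m$ have period $8$, with
\[
    (m_0,\ldots,m_7)=(14,43,30,48,19,48,30,43).
\]
The degree of $\sum m_iD_i$ on $D_j$ is $m_{j-1}+m_{j+1}-e_jm_j$. It equals $2$ if $j\equiv 0\bmod 8$ and $1$ otherwise. So $S(m)$ is a toric Fano variety of Picard number $30$ and dimension $4\cdot 275-30=1070$.
\end{example}

\subsection{Sparse sequences}

\begin{definition}\label{def: sparse}
A non-zero sequence $a\geq 0$ is \textit{sparse} if any two distinct odd integers $j,j'$ with $a(j)\geq 2$ and $a(j')\geq 2$ satisfy $|j-j'|\geq 6$.
\end{definition}

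There is no condition on the values of $a$ at even integers.

\begin{lemma}\label{lem: maximum principle}
Let $a$ be sparse, let $b$ be a sequence with $0\leq b\leq a$ and let $j\in\bbZ$.
\begin{enumerate}
    \item If $\nabla b(k)\geq 0$ for all $k\geq j$, then $b(k)=0$ for all $k\geq j+5$.
    \item If $\nabla b(k)\geq 0$ for all $k\leq j$, then $b(k)=0$ for all $k\leq j-5$.
    \item If $\nabla b\geq 0$, then $b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an even integer $k$ a \textit{barrier} if $a(k-1)\leq 1$ and $a(k+1)\leq 1$. Suppose that $k$ is even and is not a barrier. If $a(k-1)\geq 2$, then $k+2$ is a barrier by sparseness. If $a(k+1)\geq 2$, then $k-2$ is a barrier. Hence any six consecutive integers contain a barrier.

We prove (1). If $k\geq j$ is a barrier, then
\[
    3b(k)\leq e_kb(k)\leq b(k-1)+b(k+1)\leq 2,
\]
so $b(k)=0$. Let $k<k'$ be consecutive barriers with $k\geq j$. Let $b'$ be the sequence which agrees with $b$ strictly between $k$ and $k'$ and vanishes elsewhere. It is supported in at most five consecutive integers, and $\nabla b'=\nabla b$ at these integers because $b(k)=b(k')=0$. By \eqref{eq: folding},
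\[
    [b']^2=\sum_{k<\ell<k'}b(\ell)\,\nabla b(\ell)\geq 0.
\]
So $b'=0$ by Lemma~\ref{lem: faces}. Thus $b$ vanishes from the first barrier $k\geq j$ onwards, and this barrier is at most $j+5$.

The proof of (2) is symmetric, and (3) follows from (1) by letting $j$ tend to $-\infty$.
\end{proof}

\section{The profile of a quasimap}\label{sec: profile}

Throughout this section the target is $S(m)$, for an arbitrary choice of $m$.

\subsection{Unrolling a quasimap}

A prestable quasimap $q$ to $S(m)$ has line bundles $L_i$ and tuples of sections $x_i\in H^0(C,L_i)^{m_i}$, for $i\in\bbZ/32$. For a component $C_v$, we set
\[
    I_v=\{i\in\bbZ/32\colon x_i\text{ vanishes identically on }C_v\}.
\]
By \eqref{eq: nondegeneracy}, any two elements of $I_v$ are equal or consecutive. The same holds for $I_v\cup I_{v'}$ if $v$ and $v'$ are adjacent, because nodes are non-degenerate. For an integer $k$, we write $k\in I_v$ if the residue of $k$ lies in $I_v$.

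\begin{definition}\label{def: unrolling}
An \textit{unrolling} of $q$ consists of an integer $h(v)$ and a sequence $b_v\geq 0$ for each vertex $v$, such that
\begin{enumerate}[(U1)]
    \item $h(v)\in I_v$,
    \item $|h(v)-h(v')|\leq 1$ whenever $v$ and $v'$ are adjacent,
    \item $[b_v]=\beta_v$, and
    \item $b_v(k)=0$ whenever $|k-h(v)|>6$.
\end{enumerate}
The sequence $a=\sum_v b_v$ is the \textit{profile} of the unrolling. We say that $q$ \textit{has profile $a$} if it admits an unrolling with profile $a$.
\end{definition}

This is a condition on the type of $q$. A quasimap with profile $a$ has class $[a]$. A map whose image meets the dense torus has no unrolling, by (U1).

\begin{lemma}\label{lem: uniqueness}
If $q$ has profiles $a$ and $a'$, then $a'$ is a translate of $a$ by a multiple of $32$.
\end{lemma}

\begin{proof}
Let $(h,b)$ and $(h',b')$ be two unrollings. By (U1) we have $h'(v)-h(v)=32k_v+\epsilon_v$ with $k_v\in\bbZ$ and $|\epsilon_v|\leq 1$. If $v$ and $v'$ are adjacent, (U2) gives $32|k_v-k_{v'}|\leq 4$. So $k_v$ does not depend on $v$. After translating $(h',b')$, we may assume that $k_v=0$. Then $b_v$ and $b'_v$ have the same class and are supported in a common set of $14$ consecutive integers. They are equal by Lemma~\ref{lem: faces}.
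\end{proof}

\begin{example}\label{ex: chain}
Let $a\geq 0$ be a sequence whose support is a non-empty interval $J$. For each $j\in J$, take a cover $C_j=\bbP^1\to D_j$ of degree $a(j)$ which is totally ramified over the two fixed points. Glue $C_j$ to $C_{j+1}$ over $D_j\cap D_{j+1}$. The result is a map from a chain to $S\subset S(m)$. It has an unrolling with profile $a$, in which $h=j$ on $C_j$ and the sequence attached to $C_j$ is supported at $j$.

Adding markings, or attaching contracted smooth curves at general points, does not change the profile. Hence $\Mgn(S(m),[a])$ has a point with profile $a$ for all $g$ and $n$. If $g+n\geq 2$, we can put at each end of the chain either a marking or a contracted curve of positive genus. The resulting map is stable as a quasimap, so $\Qgn(S(m),[a])$ also has a point with profile $a$.
\end{example}

\subsection{An inequality on the infinite chain}

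If $x_k$ does not vanish identically on a component $C_v$, then $\beta_v\cdot D_k\geq 0$. The next lemma shows that, if $C_v$ degenerates to a curve with an unrolling, then each term of the sum \eqref{eq: folding} is non-negative.

\begin{lemma}\label{lem: key inequality}
In the setting of Notation~\ref{not: family}, let $(h,b)$ be an unrolling of $q_0$. For a vertex $v$ of the general fibre, set
\[
    b_v=\sum_{p(w)=v}b_w.
\]
Then $\nabla b_v(k)\geq 0$ for every integer $k\notin I_v$.
\end{lemma}

\begin{proof}
Let $\ccY$ be the normalisation of $\ccC_v$. Its fibre $F$ over $0$ is reduced, and its components map birationally onto the curves $C_w$ with $p(w)=v$. We denote them by $C_w$ as well. Write $F=T+T'$, where $T$ is the sum of the $C_w$ with $|h(w)-k|\leq 7$.

By (U4), the sequence $\nabla b_w$ is supported within distance $7$ of $h(w)$. If $C_w\subset T'$, it follows that $\nabla b_w(k)=0$. If $C_w\subset T$, then $\nabla b_w$ is supported within distance $14$ of $k$, so \eqref{eq: folding} gives $L_k\cdot C_w=\nabla b_w(k)$. Therefore
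\[
    \nabla b_v(k)=L_k\cdot T.
\]

Let $x$ be a general linear combination of the sections $x_{k,\mu}$. It is a non-zero section of $L_k$ on $\ccY$ because $k\notin I_v$, and it vanishes identically on $C_w$ only if $k\in I_w$. Write its divisor as $H+V$, where $H$ and $V$ are effective, $V$ is supported in $F$ and $H$ has no component in $F$.

Let $C_w$ be a component of $V$. Since $k$ and $h(w)$ both lie in $I_w$, there is $k'\equiv k\bmod 32$ with $|h(w)-k'|\leq 1$. By (U2), every component of $F$ which meets $C_w$ has height within distance $2$ of $k'$. If $k'=k$, then $C_w$ is disjoint from $T'$, so $C_w\cdot T=C_w\cdot F=0$. If $k'\neq k$, then $C_w$ is disjoint from $T$. In both cases $C_w\cdot T=0$. Hence $V\cdot T=0$ and
\[
    L_k\cdot T=H\cdot T\geq 0.\qedhere
\]
\end{proof}

\subsection{Invariance of sparse profiles}

\begin{theorem}\label{thm: invariance}
Let $a$ be a sparse sequence. In the setting of Notation~\ref{not: family}, the quasimap $q_0$ has profile $a$ if and only if the general $q_t$ has profile $a$.
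\end{theorem}

\begin{proof}
Suppose first that $q_t$ has an unrolling $(h,b)$ with profile $a$. Set $h(w)=h(p(w))$. Then (U1) holds for $q_0$ because $I_{p(w)}\subseteq I_w$. Condition (U2) holds because adjacent vertices have equal or adjacent images under $p$. For each $v$ we have $[b_v]=\sum_{p(w)=v}\beta_w$, and the $\beta_w$ lie in $\NE(S)$ by Lemma~\ref{lem: S(m)}. Lemma~\ref{lem: faces}, applied to the $13$ integers within distance $6$ of $h(v)$, gives sequences $b_w\geq 0$ which satisfy (U3) and (U4) and add up to $b_v$. So $q_0$ has profile $a$.

Conversely, suppose that $q_0$ has an unrolling $(h,b)$ with profile $a$. Define $b_v$ as in Lemma~\ref{lem: key inequality}. Then $[b_v]=\beta_v$ and $\sum_v b_v=a$, and in particular $0\leq b_v\leq a$. It remains to define $h(v)$ and to check (U1), (U2) and (U4).

We first show that no $I_v$ is empty. If $I_v=\emptyset$, then $\nabla b_v\geq 0$ by Lemma~\ref{lem: key inequality}, so $b_v=0$ by Lemma~\ref{lem: maximum principle}. Every $L_i$ then has degree zero on $C_v$. Each $x_i$ is not identically zero on $C_v$, so it vanishes nowhere on $C_v$. Hence $I_{v'}=\emptyset$ for every vertex $v'$ adjacent to $v$. Since the dual graph is connected, all the $I_v$ are empty and all the $b_v$ are zero. This contradicts $a\neq 0$.

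Next we define $h(v)$. Choose $i\in I_v$. If $p(w)=v$, then $i$ and $h(w)$ both lie in $I_w$, so there is a unique integer $j_w$ with residue $i$ and $|j_w-h(w)|\leq 1$. For adjacent $w,w'\in p^{-1}(v)$ we have $|j_w-j_{w'}|\leq 3$, so $j_w=j_{w'}$. Since $p^{-1}(v)$ is connected, $j_w$ does not depend on $w$, and we call it $h(v)$. It satisfies (U1) and
\begin{equation}\label{eq: heights}
    |h(v)-h(w)|\leq 1\quad\text{for all }w\in p^{-1}(v).
\end{equation}
If $v$ and $v'$ are distinct and adjacent, then so are some $w\in p^{-1}(v)$ and $w'\in p^{-1}(v')$. Hence $|h(v)-h(v')|\leq 3$. The residues of $h(v)$ and $h(v')$ lie in $I_v\cup I_{v'}$, so they are equal or consecutive. This proves (U2).

Finally we check (U4). By \eqref{eq: heights}, the sequence $b_v$ is supported within distance $7$ of $h(v)$, so $\nabla b_v(k)=0$ if $|k-h(v)|>8$. If $2\leq|k-h(v)|\leq 8$, then $k\notin I_v$, so $\nabla b_v(k)\geq 0$ by Lemma~\ref{lem: key inequality}. We can therefore apply parts (1) and (2) of Lemma~\ref{lem: maximum principle} with $j=h(v)+2$ and $j=h(v)-2$ respectively. They give $b_v(k)=0$ whenever $|k-h(v)|\geq 7$.
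\end{proof}

\begin{corollary}\label{cor: open and closed}
Let $\ccM$ be a stack of finite type which carries a family of prestable quasimaps to $S(m)$. For each sparse sequence $a$, the locus $\ccM_a$ of quasimaps with profile $a$ is open and closed in $\ccM$. If $a'$ is not a translate of $a$ by a multiple of $32$, then $\ccM_a$ and $\ccM_{a'}$ are disjoint.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm: invariance} and the criterion in Section~\ref{subsec: families}. The second is Lemma~\ref{lem: uniqueness}.
\end{proof}

\begin{remark}
Sparseness cannot be dropped from Theorem~\ref{thm: invariance}. The ruling $S\to\bbP^1$ with sections $D_0$ and $D_{16}$ has the reducible fibre $\sum_{j=1}^{15}\det(u_0,u_j)D_j$. The stable limit of the nearby smooth fibres has a profile, while the smooth fibres have none.
\end{remark}

\section{Counting connected components}\label{sec: counting}

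\subsection{Many profiles in one class}

\begin{proposition}\label{prop: many profiles}
Let $Y$ be a smooth projective toric variety and let $\pi\colon Y\to S$ be a toric morphism induced by a surjection of cocharacter lattices. Let $\ccK$ be an interior cone of $Y$. There is $\epsilon>0$ with the following property. Let $\beta\in\ccK$ be an integral class of large enough degree and let $N=\lfloor\epsilon\deg\beta\rfloor$. Then there are at least $2^{N-1}$ sparse sequences $a$ with support $\{0,\ldots,32N-1\}$ such that, for all $g$ and $n$, some $f\in\Mgn(Y,\beta)$ has the property that $\pi\circ f$ has profile $a$.
\end{proposition}

\begin{proof}
We first lift the boundary of $S$ to $Y$. Each cone of the fan of $Y$ maps into a strictly convex cone, so it meets the kernel of the map on real cocharacters in a face. This kernel is therefore a union of cones, and it contains a cone $\sigma$ of dimension $\dim Y-2$. The orbit closure $S'=V(\sigma)$ is a smooth toric surface, and $\pi|_{S'}\colon S'\to S$ is birational. The boundary of $S'$ is a cycle formed by the strict transforms $D'_j$ of the $D_j$ and by curves contracted by $\pi$. Let $\delta\in A_1(Y)$ be the class of this cycle.

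For $0\leq i\leq 31$, let $Z_i$ be the union of the invariant curves in $\pi^{-1}(D_i)$. Every invariant curve of $Y$ lies in some $Z_i$. We claim that $Z_i$ is connected. The fibres of $\pi$ are connected, so $\pi^{-1}(D_i)$ is a connected union of invariant divisors. In each of these divisors, the invariant curves form a connected set containing all the fixed points. Two invariant divisors which meet share a fixed point. This proves the claim.

We apply Lemma~\ref{lem: deep classes} to the classes $\delta+[D'_0]$ and $\sum_i[Z_i]$. For $\deg\beta$ large, we get $N\geq 32$ and
\[
    \beta=N\delta+N[D'_0]+\sum_{i=0}^{31}[\Gamma_i],
\]
where $\Gamma_i$ is an effective cycle with support $Z_i$. Write $\pi_*\Gamma_i=c_iD_i$.

Choose non-negative integers $n_0,\ldots,n_{N-1}$ with sum $N$. There are at least $2^{N-1}$ choices, since $n_1,\ldots,n_{N-1}$ may be chosen freely in $\{0,1\}$. For each choice we build a stable map $f$ as follows.
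\begin{itemize}
    \item Take a chain of rational curves which goes $N$ times around the boundary of $S'$, starting at $D'_0$, with each component mapping isomorphically onto its image. Let $C_0,\ldots,C_{32N-1}$ be the components not contracted in $S$, in order. Thus $C_j$ maps to $D'_j$.
    \item For each $\ell$, replace the map on $C_{32\ell}$ by a cover of $D'_0$ of degree $1+n_\ell$ which is totally ramified over the two fixed points.
    \item Since $Z_i$ is connected, $\Gamma_i$ is the image cycle of a genus zero stable map $T_i\to Y$. To see this, glue copies of the invariant curves one at a time, inserting a contracted component whenever the gluing point is already a node. Attach $T_i$ to $C_{33i}$ over a general point of $D'_i$. The component $C_{33i}$ exists because $33\cdot 31\leq 32N-1$.
    \item Add $n$ general markings on $C_0$. If $g>0$, also attach a contracted smooth curve of genus $g$ at a general point of $C_0$.
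\end{itemize}
The result is a point of $\Mgn(Y,\beta)$.

We now unroll $\pi\circ f$. Set $h=j$ on $C_j$ and on the components of the chain which follow $C_j$ and precede $C_{j+1}$, or which follow $C_j$ if $j=32N-1$. Set $h=33i$ on $T_i$, and $h=0$ on the curve of genus $g$. Each component $C_v$ maps into $D_{h(v)}$. We let $b_v$ be supported at $h(v)$, with value the degree of $C_v$ over $D_{h(v)}$.

The profile $a$ is obtained from the indicator function of $\{0,\ldots,32N-1\}$ by adding $n_\ell$ at $32\ell$ and $c_i$ at $33i$. The odd integers at which $a\geq 2$ are multiples of $33$, so $a$ is sparse. Different choices of $(n_\ell)$ give different sequences $a$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{theorem}\label{thm: Fano}
For every $m$, the variety $S(m)$ is exponentially disconnected, and the bound \eqref{eq: growth} also holds for $\Qgn(S(m),\beta)$ when $g+n\geq 2$. In particular, this applies to the Fano variety of Example~\ref{ex: Fano}.
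\end{theorem}

\begin{proof}
By Lemma~\ref{lem: S(m)}, an interior cone $\ccK$ of $S(m)$ is an interior cone of $S$. We apply Proposition~\ref{prop: many profiles} to the identity of $S$, with the polarisation restricted from $S(m)$. For $\beta\in\ccK$ of large degree, we get $2^{N-1}$ sparse sequences $a$ with $[a]=\beta$, where $N=\lfloor\epsilon\deg\beta\rfloor$. They have the same support, which is an interval, so no two of them are translates of one another.

By Example~\ref{ex: chain}, each of them is the profile of a point of $\Mgn(S(m),\beta)$, and of a point of $\Qgn(S(m),\beta)$ if $g+n\geq 2$. By Corollary~\ref{cor: open and closed}, both spaces have at least $2^{N-1}$ connected components. This exceeds $2^{\epsilon\deg\beta/2}$ when $\deg\beta$ is large.
\end{proof}

\begin{theorem}\label{thm: models}
Let $X$ be a smooth projective toric variety with $\dim X\geq 2$. There is a birational toric morphism $Y\to X$, with $Y$ smooth and projective, such that every smooth projective toric variety $Y'$ with a birational toric morphism to $Y$ is exponentially disconnected.
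\end{theorem}

\begin{proof}
A surjection from the cocharacter lattice of $X$ onto that of $S$ defines a toric rational map $X\dashrightarrow S$. Let $Y$ be a projective toric resolution of the normalisation of its graph. Every $Y'$ as in the statement has a morphism $\pi\colon Y'\to S$ to which Proposition~\ref{prop: many profiles} applies. Composing the universal map over $\Mgn(Y',\beta)$ with $\pi$ gives a family of prestable maps to $S$. For $\beta$ of large degree in an interior cone, $2^{N-1}$ sparse profiles with the same support occur in this family. We conclude by Corollary~\ref{cor: open and closed}, as before.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop: upper bound}
Let $X$ be a smooth projective toric variety and fix $g,n\geq 0$. There is a constant $c'$ such that $\Mgn(X,\beta)$ has at most $(c')^{\deg\beta}$ connected components for every $\beta\neq 0$.
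\end{proposition}

\begin{proof}
We may assume that $\beta$ is effective, so that $d=\deg\beta\geq 1$. The torus acts on the coarse moduli space, which is projective, so every connected component contains a fixed point.

We recall the description of the fixed points from \cite{GP,Liu}. A fixed stable map $f$ determines a connected graph. Its vertices are the connected components of the preimage of the fixed points of $X$, and its edges are the non-contracted components. Each vertex is decorated with a fixed point, a genus and a set of markings. Each edge is decorated with its degree over the invariant curve joining the two corresponding fixed points. The fixed maps with a given decorated graph form a connected set, since it is the image of a product of moduli spaces of stable curves. It is therefore enough to count decorated graphs.

Such a graph has at most $d$ edges, at most $d+1$ vertices and first Betti number at most $g$. There are at most $4^{d+1}$ choices for a spanning tree, and at most $((d+1)^2+1)^g$ choices for the other edges. There are at most $2^d$ choices for the degrees, and at most $(d+2)^{g+n}$ for the genera and the markings. If $X$ has $\chi$ fixed points, there are at most $\chi^{d+1}$ ways to assign them to the vertices. The product of these numbers is at most $(c')^d$ for a suitable constant $c'$.
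\end{proof}

\section{Targets of small Picard number}\label{sec: small rank}

\subsection{Connectedness in Picard number at most two}

\begin{theorem}\label{thm: rank two}
Let $X$ be a smooth projective toric variety of Picard number at most two. Then $\Mgn(X,\beta)$ is connected or empty for all $g$, $n$ and $\beta$.
\end{theorem}

\begin{proof}
In Picard number at most one, $X$ is a projective space and we can use \cite{KP}. In Picard number two, Kleinschmidt's classification \cite{Kleinschmidt} shows that $X$ is the projectivisation of a sum of line bundles on a projective space. Thus
\[
    X=\bigl((\bbC^{s+1}\setminus 0)\times(\bbC^{t+1}\setminus 0)\bigr)/(\bbC^*)^2
\]
with $s,t\geq 1$. The coordinates $x_0,\ldots,x_s$ have degree $(1,0)$, and the coordinates $y_0,\ldots,y_t$ have degrees $(a_k,1)$ with $a_0\leq\ldots\leq a_t$. Let $U$ be the connected unipotent group of automorphisms
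\[
    x_i\mapsto x_i+\sum_{i'<i}c_{i,i'}\,x_{i'},\qquad
    y_k\mapsto y_k+\sum_{k'<k}P_{k,k'}(x)\,y_{k'},
\]
where $P_{k,k'}$ is homogeneous of degree $a_k-a_{k'}$.

We first find the $U$-invariant points and curves. The group of unitriangular matrices preserves exactly one irreducible subvariety of each dimension in projective space. The group $U$ acts through this group on $\bbP^s$. So does the subgroup $U'=\{c_{i,i'}=0\}$ on each fibre of $X\to\bbP^s$. Hence $U$ has a unique fixed point $p$, and a unique invariant irreducible curve contracted in $\bbP^s$, which is a line $\ell_2$ in a fibre. Any other invariant irreducible curve maps finitely onto the invariant line of $\bbP^s$. It is fixed pointwise by the connected group $U'$, so it is the lift $\ell_1$ of that line to the section $y_0=\ldots=y_{t-1}=0$. The curves $\ell_1$ and $\ell_2$ pass through $p$, and their classes are linearly independent.

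By Borel's fixed point theorem, every connected component of the coarse moduli space contains a $U$-fixed point $f$. The image of $f$ is invariant, so it lies in $\ell_1\cup\ell_2$. Thus $\beta=d_1[\ell_1]+d_2[\ell_2]$, with $d_1$ and $d_2$ determined by $\beta$. Consider the images of the nodes, of the markings, of the contracted components, and of the ramification points on the normalisations of the other components. They form a finite invariant set, which must lie in $\{p\}$.

Since $\ell_i\setminus\{p\}$ is simply connected, each non-contracted component maps isomorphically onto $\ell_1$ or $\ell_2$. It has at most one special point, which lies over $p$. If $g=0$ and $n+d_1+d_2\leq 2$, there is at most one such stable map. Otherwise, $f$ is obtained from a contracted stable curve of genus $g$ with $n+d_1+d_2$ markings, by attaching $d_1$ copies of $\ell_1$ and $d_2$ copies of $\ell_2$. These maps form the image of the connected stack $\Mbar_{g,n+d_1+d_2}$. In both cases, all the $U$-fixed points lie in a single connected component.
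\end{proof}

\subsection{An example of Picard number five}

The following example is modelled on the fact that the four sides of a skew quadrilateral in $\bbP^3$ have exactly two transversals, namely the diagonals.

\begin{example}\label{ex: rank five}
Let $X$ be the toric $\bbP^3$-bundle over $(\bbP^2)^4$ defined as follows. The group $\Pic(X)$ has a basis $\xi,H_0,\ldots,H_3$, where the $H_k$ are the hyperplane classes of the factors and $k\in\bbZ/4$. The fibre coordinates $y_k$ have degrees $\xi-H_k-H_{k+1}$. All five classes are globally generated, and $-K_X=4\xi+\sum_kH_k$ has positive degree on every curve. So $X$ is a Fano variety of dimension $11$. Let $\beta$ be the class of degree one on each of $\xi,H_0,\ldots,H_3$. We claim that $\Mbar_{0,0}(X,\beta)$ is disconnected.

Let $f\colon C\to X$ be a point of this space. Each of the five classes has degree one on a single component of $C$ and degree zero on the others. Let $C_\xi$ be the component on which $\xi$ has degree one, and let $A=\{k\colon H_k\cdot C_\xi=1\}$. Suppose that $k\notin A$. Then $H_k$ has degree one on a connected component $T$ of the closure of $C\setminus C_\xi$. The sections $y_{k-1}$ and $y_k$ have non-positive degree on every irreducible component of $T$, and negative degree on one. They vanish on $T$, so they have a common zero on $C_\xi$.

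Now suppose that $y_k$ is not identically zero on $C_\xi$. Its degree there is $1-|A\cap\{k,k+1\}|$, which must be non-negative. So one of $k$ and $k+1$ is not in $A$, and $y_k$ has a zero on $C_\xi$. Its degree is then one, so neither $k$ nor $k+1$ is in $A$. Hence $y_{k-1}$ and $y_{k+1}$ vanish at the unique zero of $y_k$. If $y_{k+1}$ were not identically zero on $C_\xi$ either, all four sections would vanish at that point, which is impossible.

Therefore, either $y_1$ and $y_3$ vanish on $C_\xi$, or $y_0$ and $y_2$ do. These conditions are mutually exclusive. They are closed, because in a one-parameter family the component $C_\xi$ of the special fibre lies in the closure of the components $C_\xi$ of the general fibres.

Both cases occur. Take for $C_\xi$ the line $y_1=y_3=0$ in a fibre. It meets the section where only $y_2$ is non-zero, on which $\xi=H_2+H_3$. At that point, attach a rational curve in this section with degrees $(1,1,0,0)$ on the $H_k$. Similarly, attach a rational curve with degrees $(0,0,1,1)$ in the section where only $y_0$ is non-zero. This gives a stable map of class $\beta$ in the first case. The second case is obtained by shifting the indices.
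\end{example}

\end{document}
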